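\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[APLL codes of packing radius $2$ only exist for $n\leq 2$]{Almost perfect linear Lee codes of packing radius $2$ only exist in dimensions one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Zhou and Y.~Zhou proved that almost perfect linear Lee codes of packing radius $2$ can exist in $\Z^n$ for at most twelve values of $n$, and they conjectured that only $n=1,2$ occur. We give a short, self-contained proof of this conjecture, and hence of their theorem. One parity argument in a group ring shows that $n\leq 3$, and the case $n=3$ is excluded by inspection.
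\end{abstract}
\maketitle

\section{Introduction}
A code in a metric space is \emph{perfect} with radius $r$ if the balls of radius $r$ around its codewords partition the space. Here the space is $\Z^n$ with the \emph{Lee metric} $d_L(x,y)=\sum_{i=1}^n|x_i-y_i|$. Its balls are the translates of the \emph{Lee sphere}
\[
S(n,r)=\{x\in\Z^n : d_L(x,0)\leq r\},
\]
and a code is \emph{linear} if it is a lattice in $\Z^n$. Note that $|S(n,1)|=2n+1$ and $|S(n,2)|=2n^2+2n+1$.

Golomb and Welch \cite{GW} conjectured that perfect Lee codes do not exist when $n\geq3$ and $r\geq2$; the history of this problem is surveyed in \cite{HK}. The linear case with $r=2$ was settled by Leung and Y.~Zhou \cite{LZ}. Proofs for all radii, for linear and for arbitrary codes, are presented in recent preprints of Chen, Huang and Luo \cite{CHL1,CHL2}.

These results concern exact tilings. Xu and Y.~Zhou \cite{XZ} considered the next possibility.
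\begin{question}\label{ques:big}
For which $n$ and $r$ is there a lattice $\cC$ of index $|S(n,r)|+1$ in $\Z^n$ such that the translates $S(n,r)+c$, $c\in\cC$, are pairwise disjoint?
\end{question}
Such a packing has density $\frac{|S(n,r)|}{|S(n,r)|+1}$, and $\cC$ is called an \emph{almost perfect linear Lee code}, or \emph{APLL code}, of packing radius $r$. For $r=2$, the dimensions $n\equiv0,3,4\pmod 6$ were ruled out in \cite{XZ}. Building on this, Z.~Zhou and Y.~Zhou obtained the strongest earlier result that we know of.

\begin{theorem}[{\cite[Theorem 1.3]{ZZ}}]\label{th:ZZ}
If $\Z^n$ contains an APLL code of packing radius $2$, then
\[
n\in\{1,2,11,29,47,56,67,79,104,121,134,191\}.
\]
\end{theorem}

Their proof divides $n$ into residue classes modulo $30$ and bounds $n$ in the classes not covered by \cite{XZ}. It then treats the dimensions below these bounds with two further arithmetic criteria and a computer. Both \cite{XZ} and \cite{ZZ} conjecture that $n\leq2$. We prove this conjecture, which contains Theorem \ref{th:ZZ}.

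\begin{theorem}\label{th:main}
An APLL code of packing radius $2$ exists in $\Z^n$ if and only if $n=1$ or $n=2$.
\end{theorem}

The proof uses no residue classes of $n$, no computer, and no result from the literature.

Section \ref{sec:pre} translates the problem into a group ring, and Section \ref{sec:outline} explains the idea and its origins. In Section \ref{sec:key} we show that $n\leq 3$. Section \ref{sec:small} deals with $n=3$ and completes the proof, and Section \ref{sec:concluding} contains some remarks.

\section{Preliminaries}\label{sec:pre}
Let $H$ be a finite abelian group, written multiplicatively with identity $e$. We identify a multiset of elements of $H$ with the sum of its members in the group ring $\Z[H]$. For $D=\sum_{g\in H} d_g g\in\Z[H]$, put
\[
D^{(2)}=\sum_{g\in H} d_g g^2\qquad\text{and}\qquad \|D\|=\sum_{g\in H} d_g .
\]
Then $DH=\|D\|H$, and $\|DD'\|=\|D\|\,\|D'\|$ for all $D'\in\Z[H]$.

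The following reduction is due to Xu and Y.~Zhou \cite[Section 2]{XZ}, who adapted the homomorphism criterion of Horak and AlBdaiwi \cite{HA}. We state only the part that we need, and we prove it in full.

\begin{lemma}\label{le:reduction}
Suppose that $\Z^n$ contains an APLL code of packing radius $2$. Then there are an abelian group $H$ of order $n^2+n+1$ and inverse-closed subsets $T_0,T_1\subseteq H$, with $e\in T_0$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $T_0T_1=H-e$ in $\Z[H]$.
\item If $a,b,c,d$ lie in the same set $T_i$ and $ab=cd\neq e$, then $\{a,b\}=\{c,d\}$.
\item $|T_0|$ is odd, and $\{|T_0|,|T_1|\}=\{n,n+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cC$ be the code, write $G=\Z^n/\cC$ multiplicatively, and let $\varphi:\Z^n\to G$ be the quotient map. Since the translates $S(n,2)+c$ are disjoint, $\varphi$ is injective on $S(n,2)$. As $|G|=|S(n,2)|+1$, exactly one element $f\neq e$ lies outside $\varphi(S(n,2))$. This image is inverse-closed, so $f=f^{-1}$. Now $|G|=2(n^2+n+1)$ and $n^2+n+1$ is odd, so $G=H\times\langle f\rangle$ with $|H|=n^2+n+1$.

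Let $T=\varphi(S(n,1))$, and write $T=T_0\cup fT_1$ with $T_0,T_1\subseteq H$. Both sets are inverse-closed, $e\in T_0$, and $|T_0|+|T_1|=2n+1$.

The sum of two vectors of $S(n,1)$ lies in $S(n,2)$. Moreover, each nonzero vector of $S(n,2)$ is the sum of exactly one unordered pair of vectors of $S(n,1)$, where repetition is allowed. Hence $f$ is not a product of two elements of $T$, while every element of $G\setminus\{e,f\}$ is the product of exactly one unordered pair from $T$.

A product of two elements of $T$ lies in $fH$ exactly when one factor is in $T_0$ and the other is in $fT_1$. Thus $T_0\cdot fT_1=fH-f$, which is (a). Uniqueness for the products lying in $H\setminus\{e\}$ gives (b), because $(fa)(fb)=ab$.

By (a) we have $|T_0||T_1|=n(n+1)$, so the two sizes are $n$ and $n+1$. Finally, $|H|$ is odd, so $e$ is the only element of $T_0$ equal to its own inverse. Therefore $|T_0|$ is odd.
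\end{proof}

The two known codes \cite{XZ,ZZ} are as follows.
\begin{example}\label{ex:codes}
For $n=1$, take $\cC=6\Z$. For $n=2$, take the kernel of the homomorphism $\Z^2\to\Z/14\Z$ given by $(x,y)\mapsto 4x-y$. It maps the $13$ points of $S(2,2)$ to the distinct residues $0,\pm1,\dots,\pm6$, so its kernel is an APLL code of packing radius $2$.
\end{example}

\section{Outline of the method}\label{sec:outline}
The proofs in \cite{XZ,ZZ} study $(T_0^{(2)}+T_1^{(2)})T_i$ modulo $3$ and the corresponding products with fourth powers modulo $5$. The congruences depend on $n$ modulo $3$ and $5$, which leads to many cases.

We study the single product $T_0^{(2)}T_1$ modulo $2$. Since $|T_0|$ is odd for every $n$, no cases arise. Parity forces every element outside $T_0$ to appear in this product, and that accounts for all but $|T_0|-1$ of its terms. The remaining terms show that the products of two distinct elements of $T_0$ can be partitioned into translates of $T_0$. By Lemma \ref{le:reduction}(b), this is impossible unless $|T_0|\leq3$.

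Combining the congruence $D^p\equiv D^{(p)}\pmod p$ with the nonnegativity of coefficients is a classical device. It underlies Hall's multiplier theorem for difference sets (see \cite[Chapter VI]{BJL}) and the dilation lemma for tilings \cite{Tij}, which is applied to perfect Lee codes in \cite{HK,CHL2}. We use it with $p=2$ on the equation $T_0T_1=H-e$. As noted in \cite{XZ}, this equation says that $(T_0,T_1)$ is a \emph{near-factorization} of $H$, a notion studied by de Caen, Gregory, Hughes and Kreher \cite{CGHK}.

\section{On $T_0^{(2)}T_1$}\label{sec:key}
Let $H$, $T_0$ and $T_1$ be as in Lemma \ref{le:reduction}, and write $|T_0|=2m+1$. Define
\[
P=\sum_{\{a,b\}\subseteq T_0,\ a\neq b}ab\ \in\Z[H],
\]
where the sum is over unordered pairs. Then
\[
T_0^2=T_0^{(2)}+2P\qquad\text{and}\qquad \|P\|=\binom{2m+1}{2}=m(2m+1).
\]

\begin{lemma}\label{le:E}
There is a multiset $E$ of $m$ elements of $H$ such that $P=ET_0$.
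\end{lemma}
\begin{proof}
Put $E=mH-PT_1\in\Z[H]$. By Lemma \ref{le:reduction}(a),
\[
ET_0=m(2m+1)H-P(H-e)=P,
\]
and hence $\|E\|=m$. It remains to show that $E$ has no negative coefficient.

Multiplying $T_0T_1=H-e$ by $T_0$ gives $(T_0^{(2)}+2P)T_1=(2m+1)H-T_0$, that is,
\[
2E=T_0^{(2)}T_1+T_0-H.
\]
Every coefficient on the right is at least $-1$, and every coefficient on the left is even. So all of them are nonnegative.
\end{proof}

\begin{proposition}\label{prop:three}
We have $|T_0|\leq3$, and therefore $n\leq3$.
\end{proposition}
\begin{proof}
Compare the coefficients of $e$ in $P=ET_0$. In $P$ it is $m$, with one contribution from each pair $\{a,a^{-1}\}\subseteq T_0\setminus\{e\}$. Since $T_0$ is inverse-closed, the coefficient in $ET_0$ is the number of members of $E$ that lie in $T_0$, counted with multiplicity. Hence all $m$ members of $E$ lie in $T_0$.

Suppose that $a\neq e$ is a member of $E$. Then $a\in T_0$, so $a^2$ appears in $ET_0=P$. This means that $a\cdot a=bc$ for two distinct elements $b,c\in T_0$. As $|H|$ is odd, $a^2\neq e$, and this contradicts Lemma \ref{le:reduction}(b).

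Thus $E=me$ and $P=mT_0$. By Lemma \ref{le:reduction}(b), no element other than $e$ appears in $P$ more than once. If $m\geq1$, then $T_0$ contains an element other than $e$, and so $m=1$. Hence $|T_0|\leq3$, and $n\leq|T_0|$ by Lemma \ref{le:reduction}(c).
\end{proof}

\section{On the small values of $n$}\label{sec:small}
\begin{proof}[Proof of Theorem \ref{th:main}]
Example \ref{ex:codes} provides codes for $n=1,2$. By Proposition \ref{prop:three}, it remains to exclude $n=3$.

In that case $|H|=13$ and $|T_0|=3$, so $T_0=\{h^{-1},e,h\}$ for a generator $h$ of $H$. By Lemma \ref{le:reduction}(a), the triples $\{j-1,j,j+1\}$ with $h^j\in T_1$ partition the nonzero residues $1,\dots,12$ modulo $13$. This forces
\[
T_1=\{h^2,h^5,h^8,h^{11}\}.
\]
But $h^2h^8=h^5h^5\neq e$, contradicting Lemma \ref{le:reduction}(b).
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Theorem \ref{th:main} answers Question \ref{ques:big} for $r=2$ and removes the ten dimensions left open in Theorem \ref{th:ZZ}. Together with the theorem of \cite{LZ}, it shows that for $n\geq3$ every lattice packing of $\Z^n$ by $S(n,2)$ has index at least $2n^2+2n+3$.

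The argument depends on the uncovered coset. That coset supplies the involution $f$, and with it the near-factorization $T_0T_1=H-e$. For a perfect code the quotient group has odd order and does not split in this way, so we do not obtain a new proof of \cite{LZ}. Likewise, the near-factorization comes from the fact that every point of $S(n,2)$ is a sum of two points of $S(n,1)$, and we make no claim about Question \ref{ques:big} for $r\geq3$.

\end{document}
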